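\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\sF}{\mathsf{F}}
\newcommand*{\sK}{\mathsf{K}}
\newcommand*{\sP}{\mathsf{P}}
\newcommand*{\sC}{\mathsf{C}}
\newcommand*{\sI}{\mathsf{I}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of Suzuki's theorems]
{A short proof of Suzuki's theorems on chains of\\
reproducing kernel Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki attached a chain of reproducing kernel Hilbert spaces to a unimodular
function, expressed the kernels through the solutions of two integral equations,
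and showed that a canonical system governs the chain. We derive these results
from one identity for the cross-correlation of the solutions. The kernel formula
turns out to need only that a truncated operator be a strict contraction. The
canonical system needs, in addition, only the existence of the point values that
define its Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

A canonical system is a differential equation
\begin{equation}\label{e:can}
-\frac{\partial}{\partial t}
\begin{bmatrix}A(t,z)\\ B(t,z)\end{bmatrix}
=zJH(t)\begin{bmatrix}A(t,z)\\ B(t,z)\end{bmatrix},
\qquad J=\begin{bmatrix}0&-1\\ 1&0\end{bmatrix},
\end{equation}
with a complex parameter $z$ and a real positive-semidefinite matrix $H(t)$,
the Hamiltonian. Write $F^\sharp(z)=\overline{F(\bar z)}$, and let
$\overline{\mathbb{HB}}$ be the class of entire functions $E$ with
$|E^\sharp|<|E|$ in the upper half-plane $\C_+$. Each such $E$ generates a
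de Branges space $\mathcal H(E)$, whose chain of subspaces is governed by a
canonical system \cite{dB}. The general theory shows that $H$ exists, but does
not provide a convenient formula for it.

Motivated by zeta- and $L$-functions, Suzuki \cite{Su} found a formula that
covers non-diagonal Hamiltonians. He starts from a unimodular function $u$ on
$\R$, such as $E^\sharp/E$, and builds from it a conjugation $\sK$ of $L^2(\R)$,
a decreasing chain of spaces $\cV_t$, and two integral equations with solutions
$\Phi(t,x)$ and $\Psi(t,x)$. His main theorems say that two Fourier integrals of
$\Phi$ and $\Psi$ solve \eqref{e:can}, with $H(t)$ given by $\Phi(t,t)$ and
$\Psi(t,t)$, and that the same integrals give the reproducing kernel of the
Fourier image of $\cV_t$.

The proof in \cite{Su} differentiates the integral equations in both variables
and compares the resulting distributions. For the kernel formula it then solves
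two further pairs of integral equations, derives a differential equation for the
evaluation vectors, and computes their boundary values. The purpose of this paper
is to give a proof with none of these steps. The hypotheses that were introduced
to justify them disappear as well.

The idea is as follows. For $t\le s$ we form a $2\times2$ cross-correlation
$\tau(x)$ of the solutions at the parameters $t$ and $s$. Its Fourier transform
is a Wronskian from which $u$ cancels, and this forces
\begin{equation}\label{e:idea}
\tau(x)+\overline{\tau(-x)}=2\Delta+2ixJ
\end{equation}
with a real symmetric matrix $\Delta=\Delta(t,s)$. For $s=t$ the Wronskian is
therefore constant, and the kernel formula follows from Cauchy's integral
formula. For $h=s-t>0$ we obtain a transfer matrix $I-z\Delta J+o(h)$. Finally,
\eqref{e:idea} gives $\tau(h)=2(\Delta+ihJ)$, while $\tau(h)/h$ is asymptotically
of rank one. This determines $\lim\Delta/h$, and with it the Hamiltonian.

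Section~\ref{s:results} states Theorems \ref{t:1}--\ref{t:6}, numbered as in
\cite{Su}, and compares them with earlier work. Section~\ref{s:ex} contains an
example. Theorem~\ref{t:1} is proved in Section~\ref{s:4},
Theorems \ref{t:2}--\ref{t:4} in Section~\ref{s:5}, and the last two theorems in
Section~\ref{s:6}. No result of \cite{Su} is used. Apart from textbook analysis,
we need only basic facts on the Hardy spaces $H^p=H^p(\C_+)$ \cite{Ko} and the
formulas for the kernels of model spaces and de Branges spaces.

\section{Results}\label{s:results}

We keep the setting and the labels of \cite{Su}. Throughout, $u$ is a measurable
function on $\R$ with $|u|=1$ almost everywhere, subject to two conditions:
\begin{enumerate}
\item[(U1)] $|u(z)-u(0)|\ll|z|^\sigma$ near $z=0$ for some $\sigma>1/2$;
\item[(U2)] on some domain $D\supset\R$, symmetric about $\R$, there is a function
$U$, meromorphic on $D\setminus\R$, that tends non-tangentially to $u$ from both
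sides at almost every real point.
\end{enumerate}
We call $u$ \emph{symmetric} if $u^\sharp(z)=u(-z)$. In statements about
$z\in\C_+\cup D$, the poles of $U$ in the lower half-plane $\C_-$ are omitted,
and values at real points mean non-tangential limits from $\C_+$, wherever these
exist. Bars, $\Re$ and $\Im$ act entrywise on vectors and matrices, $\top$ is the
transpose, and $*$ as a superscript is the conjugate transpose.

\subsection{The first-order system}\label{s:21}

Let $\sF f(z)=\hat f(z)=\int f(x)e^{izx}\,dx$, and define $\sK$ on $L^2(\R)$ by
\[
\sF\sK f=u\,\overline{\sF f}\qquad\text{on }\R .
\]
This is an antilinear isometric involution with
$\langle\sK f,g\rangle=\langle\sK g,f\rangle$. The same rule applies to step
functions. Indeed, the conjugate of $\sF\one_{(-\infty,t)}$ is
$\sF\one_{(-t,\infty)}=e^{-itz}(\pi\delta+{\rm p.v.}\,i/z)$, and
$u\delta=u(0)\delta$, so that
\begin{equation}\label{e:step}
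\sK\one_{(-\infty,t)}=u(0)\one_{(-t,\infty)}+\rho_t,\qquad
\hat\rho_t(z)=\frac{u(z)-u(0)}{-iz}\,e^{-itz}.
\end{equation}
Here $\rho_t\in L^2(\R)$ by (U1).

Let $\sP_t$ be multiplication by $\one_{(-\infty,t)}$, and let
$\sK[t]=\sP_t\sK\sP_t$ act on $L^2(\R)$. Its norm is nondecreasing in $t$.
If $\|\sK[t]\|<1$, the real-linear maps $1\pm\sK[t]$ are invertible. Since
$\sP_t\sK\sP_t1\in L^2$, the equations
\begin{equation}\label{e:int}
\Phi+\sK\sP_t\Phi=1,\qquad \Psi-\sK\sP_t\Psi=1
\end{equation}
then have unique solutions $\Phi(t,\cdot),\Psi(t,\cdot)\in L^2_{\rm loc}(\R)$
that differ from $1$ on $(-\infty,t)$ by square-integrable functions. Put
\begin{equation}\label{e:AB}
\tilde A(t,z)=-\frac{iz}{2}\,\sF(1-\sP_t)\Psi(z),\qquad
-i\tilde B(t,z)=-\frac{iz}{2}\,\sF(1-\sP_t)\Phi(z).
\end{equation}

We understand point values in the distributional sense of \L ojasiewicz
\cite{Lo}. For a locally integrable function $f$ this reads as follows:
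$f$ \emph{has the value} $v$ \emph{at} $r$ if, for some $n\ge1$, the $n$-fold
primitive $f^{(-n)}$ based at $r$ satisfies
\begin{equation}\label{e:value}
\lim_{x\to r}\frac{n!\,f^{(-n)}(x)}{(x-r)^n}=v .
\end{equation}
The relation then holds for all larger $n$. Points of continuity and Lebesgue
points are already covered by $n=1$. When $\Phi(t,\cdot)$ and $\Psi(t,\cdot)$ have
values $\Phi(t,t)$ and $\Psi(t,t)$ at $t$, Suzuki's Hamiltonian is
\begin{equation}\label{e:H}
H(t)=\frac{1}{\Re(\Phi\overline\Psi)}
\begin{bmatrix}|\Phi|^2&\Im(\Phi\overline\Psi)\\
\Im(\Phi\overline\Psi)&|\Psi|^2\end{bmatrix},
\qquad \Phi=\Phi(t,t),\quad\Psi=\Psi(t,t).
\end{equation}
The corresponding hypothesis is
\begin{enumerate}
\item[(O3)] the values $\Phi(t,t)$ and $\Psi(t,t)$ exist whenever $\|\sK[t]\|<1$.
\end{enumerate}

\begin{theorem}\label{t:1}
Suppose that $\|\sK[t]\|<1$ for all $t<T$. The following hold for $t<T$.
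\begin{enumerate}
\item[(1)] The tempered distributions \eqref{e:AB} are well defined and are
locally square-integrable functions on $\R$.
\item[(2)] They extend holomorphically to $\C_+$ and meromorphically to
$D\cap\C_-$.
\item[(3)] At almost every real point, the extensions tend non-tangentially from
both sides to the functions in {\rm(1)}.
\item[(4)] $\tilde A=U\tilde A^\sharp$ and $\tilde B=U\tilde B^\sharp$ on $D$,
where $U=u$ on $\R$.
\item[(5)] $\tilde A$ and $\tilde B$ are continuous in $t$ for each
$z\in\C_+\cup D$.
\item[(6)] At every $t$ for which $\Phi(t,t)$ and $\Psi(t,t)$ exist,
\begin{equation}\label{e:one}
\Re\bigl(\Phi(t,t)\overline{\Psi(t,t)}\bigr)=1,
\end{equation}
and, for $z\in\C_+\cup D$, the pair $(\tilde A,\tilde B)$ is differentiable in $t$
and satisfies \eqref{e:can} with the matrix \eqref{e:H}.
\item[(7)] This matrix is real, symmetric and positive definite, with determinant
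$1$. It is diagonal if $u$ is symmetric. Under {\rm(O3)} it is locally integrable
on $(-\infty,T)$.
\end{enumerate}
\end{theorem}

\subsection{The chain of spaces}\label{s:22}

Let
\[
\cV_t=L^2(t,\infty)\cap\sK L^2(t,\infty),
\]
and give $\sF(\cV_t)$ the norm of $L^2(\R)$. Writing $\sC F=u\overline F$, the
Paley--Wiener theorem gives
\begin{equation}\label{e:FV}
\sF(\cV_t)=\{F:\ F\in e^{itz}H^2\ \text{and}\ \sC F\in e^{itz}H^2\}.
\end{equation}
Its elements are holomorphic in $\C_+$ and are continued to $D\cap\C_-$ by
$F=U(\sC F)^\sharp$. Let $j(t;z,w)$ be the reproducing kernel, normalized by
$F(z)=\langle F,j(t;z,\cdot)\rangle$. Let $Y_z^t$ be the evaluation vector, defined
by $\overline{Y_z^t}\in\cV_t$ and $\hat f(z)=\langle f,\overline{Y_z^t}\rangle$ for
$f\in\cV_t$.

\begin{theorem}\label{t:2}
If $\|\sK[t]\|<1$, then for $z,w\in\C_+\cup D$
\begin{equation}\label{e:ker}
j(t;z,w)=\frac1{2\pi}\langle Y_w^t,Y_z^t\rangle
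=\frac{\overline{\tilde A(t,z)}\tilde B(t,w)-\tilde A(t,w)\overline{\tilde B(t,z)}}
{\pi(w-\bar z)} .
\end{equation}
\end{theorem}

For an inner function $\theta$, let $\mathcal K(\theta)=H^2\ominus\theta H^2$.

\begin{theorem}\label{t:3}
If $\|\sK[t]\|<1$, then $\tilde E=\tilde A-i\tilde B$ has no zeros in $\C_+$, the
function $\theta_t=(\tilde A+i\tilde B)/\tilde E$ is inner, and multiplication by
$\tilde E$ is a unitary map from $\mathcal K(\theta_t)$ onto $\sF(\cV_t)$.
\end{theorem}

Put $t_0=\sup\{t:\cV_t\ne\{0\}\}$ and consider the conditions
\begin{enumerate}
\item[(O5)] $\cV_t\ne\{0\}$ for some $t$;
\item[(O6)] $\|\sK[t]\|<1$ for all $t<t_0$;
\item[(O8)] if $t_0$ is finite, then $\cV_{t_0}=\{0\}$.
\end{enumerate}
A locally integrable Hamiltonian $H$ on $[t_1,t_0)$ is the \emph{structure
Hamiltonian} of $\mathcal H(E)$ if \eqref{e:can} has a solution for which
$E_t=A(t,\cdot)-iB(t,\cdot)$ lies in $\overline{\mathbb{HB}}$, $E_{t_1}=E$, the
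spaces $\mathcal H(E_t)$ form a decreasing chain of isometric inclusions, and their
kernels tend to zero as $t\to t_0$. This is the sense in which the term is used in
\cite{Su}; compare \cite[Theorem~40]{dB}.

\begin{theorem}\label{t:4}
Let $u=M^\sharp/M$, where $M$ is meromorphic on $\C$, holomorphic on $\C_+\cup\R$
and zero-free in $\C_+$. Assume {\rm(O3), (O5), (O6), (O8)}. Then, for each
$t_1<t_0$, the function $E_{t_1}=M\tilde E(t_1,\cdot)$ belongs to
$\overline{\mathbb{HB}}$, and \eqref{e:H} on $[t_1,t_0)$ is the structure
Hamiltonian of $\mathcal H(E_{t_1})=M\,\sF(\cV_{t_1})$.
\end{theorem}

\subsection{Inner functions and de Branges spaces}\label{s:23}

\begin{theorem}\label{t:5}
If $u$ is the boundary function of an inner function $\theta$, then $\sK[0]=0$,
\[
\tilde A(0,z)=\tfrac12(1+\theta(z)),\qquad
-i\tilde B(0,z)=\tfrac12(1-\theta(z)),
\]
and $\sF(\cV_0)=\mathcal K(\theta)$.
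\end{theorem}

\begin{theorem}\label{t:6}
Let $E\in\overline{\mathbb{HB}}$ have no real zeros, and let $u=E^\sharp/E$ satisfy
{\rm(O3), (O6), (O8)}. Then \eqref{e:H} on $[0,t_0)$ is the structure Hamiltonian
of $\mathcal H(E)$.
\end{theorem}

\subsection{Comparison with previous work}

The statements above are those of \cite{Su} with fewer hypotheses. All six
theorems there assume (O3), together with a condition (O2) on differentiation in
$t$ and a condition (O4) on uniqueness of distributional solutions. We never use
(O2) or (O4), and Theorems \ref{t:2}, \ref{t:3} and \ref{t:5} do not use (O3).
Two more assumptions of \cite{Su} follow from \eqref{e:one}: that the values in
(O3) are nonzero, and the condition (O7) that $\Re(\Phi\overline\Psi)>0$ on the
diagonal. In \cite[Proposition~7.4]{Su} this real part is shown to be constant
under additional smoothness assumptions.

Three points of formulation should be noted. First, (O3) in \cite{Su} does not fix
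a notion of value. We chose the distributional one, in keeping with
\cite[\S7.2]{Su}, so as not to assume continuity. Second, \cite{Su} places $Y_z^t$
itself in $\cV_t$, which agrees with our definition when $u$ is symmetric. Third,
\cite[Theorem~2.3]{Su} is printed without the factor $\tilde E$.
Section~\ref{s:ex} shows that this factor is necessary.

The route to the kernel taken in \cite{Su}, through a differential equation for the
evaluation vectors, goes back to Burnol's work on Sonine spaces \cite{Bu}. Our
proof draws on other ideas. Formula \eqref{e:ab} below appears at the end of
\cite[\S4.2]{Su}, where it serves for analytic continuation. Since $\sK[t]$ is
essentially a Hankel operator, \eqref{e:wr} is an analogue of the determinant
identity of Adamyan, Arov and Kre\u{\i}n \cite{AAK}, and transfer matrices arising
as quotients of such matrices are familiar from the work of Arov and Dym \cite{AD}.
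The space \eqref{e:FV} is a shifted Toeplitz kernel, so it is an isometric multiple
of a model space by results of Hayashi \cite{Ha} and Hitt \cite{Hi};
Theorem~\ref{t:3} identifies the multiplier. Recovering a Hamiltonian by
differentiating inner products of kernels is also a known method; see
\cite{BR,MP} and, for the Weil quadratic form, \cite{Su26}. The rescaling in
Proposition~\ref{p:scale} is in the spirit of Eckhardt, Kostenko and Teschl
\cite{EKT}, although we do not need the continuity of the de Branges
correspondence. What we add is the identity \eqref{e:idea} and the derivation of
the theorems from it. We know of no proof of them in this generality other than
that of \cite{Su}.

\section{An example}\label{s:ex}

Let $u(z)=e^{2i\ell z}$ with $\ell>0$, and let $t<\ell$. Then
$\sK f(x)=\overline{f(2\ell-x)}$, so $\sK[t]=0$ and $\cV_t=L^2(t,2\ell-t)$. The
solutions of \eqref{e:int} are $\Phi=1-\one_{(2\ell-t,\infty)}$ and
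$\Psi=1+\one_{(2\ell-t,\infty)}$. Hence $H(t)=I$ and
\[
\tilde A=e^{i\ell z}\cos((\ell-t)z),\quad
\tilde B=e^{i\ell z}\sin((\ell-t)z),\quad
\tilde E=e^{itz},\quad \theta_t=e^{2i(\ell-t)z}.
\]
The model space $\mathcal K(\theta_t)=\sF L^2(0,2\ell-2t)$ equals $\sF(\cV_t)$ only
for $t=0$, whereas $\tilde E\,\mathcal K(\theta_t)=\sF(\cV_t)$ for every $t<\ell$.

\section{Proof of Theorem \ref{t:1}}\label{s:4}

\subsection{Proof of (1), (2), (3), (4)}\label{s:41}

Fix $t$ with $\|\sK[t]\|<1$, and put
\[
c=\begin{bmatrix}1\\ i\end{bmatrix},\qquad
X_t=\begin{bmatrix}\Psi(t,\cdot)\\ i\Phi(t,\cdot)\end{bmatrix},\qquad
f_t=\sP_tX_t,\qquad g_t=(1-\sP_t)X_t .
\]
As $\sK$ is antilinear, \eqref{e:int} becomes the single equation
\begin{equation}\label{e:X}
X_t=c+\sK f_t .
\end{equation}
Write $f_t=c\one_{(-\infty,t)}+\psi$ with $\psi\in L^2(-\infty,t)$. Then
\eqref{e:step} and \eqref{e:X} give
\begin{equation}\label{e:g}
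g_t=X_t-f_t=c\one_{(t,\infty)}+u(0)\bar c\,\one_{(-t,\infty)}
+\bar c\rho_t+\sK\psi-\psi .
\end{equation}
In particular $g_t-d\one_{(t,\infty)}\in L^2(t,\infty)$, where $d=c+u(0)\bar c$.
For $z\in\C_+$ define
\[
a_t(z)=-iz\int g_t(x)e^{izx}\,dx,\qquad
b_t(z)=-iz\int\overline{f_t(x)}\,e^{-izx}\,dx .
\]
By the Paley--Wiener theorem, componentwise,
\begin{equation}\label{e:hardy}
a_t\in e^{itz}(z+i)H^2,\qquad b_t\in e^{-itz}(z+i)H^2 .
\end{equation}
On $\R$ we have $a_t=-iz\hat g_t=2(\tilde A,\tilde B)^\top$ and
$\overline{b_t}=ce^{itz}+iz\hat\psi$. Taking the Fourier transform of \eqref{e:g}
and multiplying by $-iz$, we obtain
\begin{equation}\label{e:ab}
a_t=\overline{b_t}+u\,b_t,\qquad\text{and hence}\qquad a_t=u\,\overline{a_t},
\end{equation}
almost everywhere on $\R$.

Extend $a_t$ to $D\cap\C_-$ by $a_t=Ua_t^\sharp$. Then (1), (2) and (3) follow from
\eqref{e:hardy}, \eqref{e:ab} and (U2). The function $UU^\sharp$ has non-tangential
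limit $1$ almost everywhere, so it is identically $1$ by the Luzin--Privalov
uniqueness theorem. Thus (4) holds in both half-planes. \hfill$\Box$

\subsection{The basic identity}\label{s:42}

In this subsection $t\le s$, $h=s-t$, and $\|\sK[s]\|\le\kappa<1$. Put
\[
\xi=f_s-f_t\in L^2(-\infty,s),\qquad
\Delta=\Delta(t,s)=\Re\int_t^sX_t(x)X_s(x)^*\,dx .
\]
By \eqref{e:X},
\begin{equation}\label{e:incr}
X_s-X_t=\sK\xi,\qquad g_t-g_s=\xi-\sK\xi .
\end{equation}

\begin{lemma}\label{l:Delta}
The matrix $\Delta$ is symmetric and positive semidefinite, and
$\Delta(t,s)=\Delta(t,r)+\Delta(r,s)$ for $t\le r\le s$. Moreover,
\begin{equation}\label{e:est}
(1-\kappa)\|\xi\|^2\le\tr\Delta\le2\|\xi\|\,\|X_r\|_{L^2(t,s)}
\qquad\text{for } r\in\{t,s\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi-\sK\xi=g_t-g_s$ vanishes to the left of $t$ and equals $X_t$ on
$(t,s)$. The function $\xi$ vanishes to the right of $s$ and equals $X_s$ on
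$(t,s)$. Therefore
\[
\Delta=\Re\int(\xi-\sK\xi)\,\xi^*\,dx .
\]
This is the Gram matrix of the components of $\xi$ for the real symmetric form
$\Re\langle(1-\sK)\,\cdot\,,\,\cdot\,\rangle$, which is at least
$(1-\kappa)\|\cdot\|^2$ on $L^2(-\infty,s)$. Symmetry, positivity and the lower bound
follow. The components of $f_s-f_r$ and $f_r-f_t$ are orthogonal for this form,
because $g_r-g_s$ and $f_r-f_t$ live on opposite sides of $r$. This gives
additivity. The upper bound is the Cauchy--Schwarz inequality, since
$\|X_s\|_{L^2(t,s)}\le\|\xi\|$ and $\|X_t\|_{L^2(t,s)}\le2\|\xi\|$.
\end{proof}

Define the cross-correlation and the Wronskian by
\begin{gather*}
\tau(x)=\int g_t(y)f_s(y-x)^*\,dy-\int\overline{f_t(y-x)}\,g_s(y)^\top dy,\\
W(z)=a_t(z)b_s(z)^\top-b_t(z)a_s(z)^\top .
\end{gather*}
Both integrals extend over bounded intervals and are continuous in $x$. The first
vanishes for $x\le-h$ and the second for $x\le h$.

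\begin{proposition}\label{p:key}
The boundary values of $W$ are purely imaginary, and
\begin{equation}\label{e:key}
\tau(x)+\overline{\tau(-x)}=2\Delta+2ixJ\qquad(x\in\R).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:ab}, the terms containing $u$ cancel on $\R$ and leave
\[
W=\overline{b_t}\,b_s^\top-b_t\,\overline{b_s}^{\,\top},
\]
which is purely imaginary. On their half-lines, $f_t,f_s$ differ from $c$, and
$g_t,g_s$ from $d$, by square-integrable functions. So the Cauchy--Schwarz
inequality gives
\begin{equation}\label{e:slope}
\lim_{x\to+\infty}\frac{\tau(x)}{x}=dc^*-\bar c\,d^\top=cc^*-\bar c\,c^\top=2iJ .
\end{equation}
In particular $\tau$ is tempered, and the convolution theorem gives
$W(z)=-z^2\hat\tau(z)$ in $\C_+$. By \eqref{e:hardy}, $W$ lies in
$e^{-ihz}(z+i)^2H^1$, so $W(\cdot+i\varepsilon)$ tends to the boundary function of
$W$ in the sense of tempered distributions. That boundary function is therefore
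$\sF(\tau'')$, and $W+\overline W=0$ says that the second derivative of
$\tau(x)+\overline{\tau(-x)}$ vanishes. This affine function has the value
$2\Re\tau(0)=2\Delta$ at the origin. It equals $\tau(x)$ for $x\ge h$, so its slope
is given by \eqref{e:slope}.
\end{proof}

Thus $\tau(x)=2\Delta+2ixJ$ for $x\ge h$. Evaluating the part of $-z^2\hat\tau(z)$
that comes from $(h,\infty)$, we find
\begin{equation}\label{e:W}
W(z)=2ie^{ihz}\bigl((1-ihz)J-z\Delta\bigr)-z^2\int_{-h}^h\tau(x)e^{izx}\,dx .
\end{equation}
So $W$ is entire. For $s=t$ we get $W=2iJ$, that is,
\begin{equation}\label{e:wr}
a_t(z)^\top J\,b_t(z)=2i\qquad(z\in\C_+).
\end{equation}

\subsection{Proof of (5)}

Since $a_t^\top Ja_t=0$, \eqref{e:wr} gives $a_t^\top JW=-2i\,a_s^\top$. In other
words,
\begin{equation}\label{e:R}
a_s(z)=R(z)\,a_t(z),\qquad R=\frac1{2i}\,W^\top J .
\end{equation}
The matrix $R$ is entire and real on $\R$. Writing $W$ as the product of the
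matrices $(a_t,b_t)$ and $(b_s,-a_s)^\top$, each of determinant $-2i$, we see that
$\det R=1$. Consequently \eqref{e:R} holds on $\C_+\cup D$, and the set of real
points at which $a_t$ has a non-tangential limit does not depend on $t$.

Now fix $r<T$, and let $h\to0$ with $r\in\{t,s\}$. One $\kappa<1$ serves for all
small $h$. By \eqref{e:incr} and \eqref{e:est}, $\|X_s-X_t\|=\|\xi\|\to0$. Since
$X_r\in L^2_{\rm loc}$, it follows that
\[
\max_{|x|\le h}|\tau(x)|\le\|X_t\|_{L^2(t,t+2h)}\,\|X_s\|_{L^2(s-2h,s)}\to0 .
\]
In particular $\Delta\to0$, and \eqref{e:W} yields, for each $z\in\C$,
\begin{equation}\label{e:Rexp}
R(z)=I-z\Delta J+o(h).
\end{equation}
Hence $R(z)\to I$, which proves (5). \hfill$\Box$

\subsection{Proof of (6) and (7)}

It remains to compute the limit of $\Delta/h$.

\begin{proposition}\label{p:scale}
Let $r<T$, and suppose that $X_r$ has the value $v$ at $r$. Then $\Im(vv^*)=J$, and
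$\Delta(t,s)/h\to\Re(vv^*)$ as $h=s-t\to0+$ with $r\in\{t,s\}$.
\end{proposition}

\begin{proof}
Let $n$ be as in \eqref{e:value} for both components of $X_r$, and let $\sI$ denote
integration from $0$. For functions on $(0,2)$, write $p_h\rightsquigarrow p$ if
$\sI^np_h\to\sI^np$ uniformly. Weak convergence in $L^2(0,2)$ implies this, and
\eqref{e:value} gives $X_r(r\pm hy)\rightsquigarrow v$. The convolution
$(p\star q)(x)=\int_0^xp(y)q(x-y)^*\,dy$ satisfies
\begin{equation}\label{e:conv}
\sI^{2n}(p\star q)=\sI^np\star\sI^nq .
\end{equation}
So $p_h\rightsquigarrow p$ and $q_h\rightsquigarrow q$ imply
$p_h\star q_h\to p\star q$ as distributions on $(0,2)$.

First take $t=s=r$ in \eqref{e:key}. After the change of scale
$x\mapsto\varepsilon x$, it says that $p\star q-(p\star q)^\top=2ixJ$ for
$p(y)=X_r(r+\varepsilon y)$ and $q(y)=X_r(r-\varepsilon y)$. Letting
$\varepsilon\to0$ gives $vv^*-\bar vv^\top=2iJ$, the first assertion.

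Next let $h=s-t>0$, and put
\[
p_h(y)=g_t(t+hy),\quad q_h(y)=f_s(s-hy),\quad
\omega_h=p_h\star q_h,\quad G_h=\Delta/h .
\]
Then $\omega_h(x)=\tau(hx-h)/h$ on $[0,2]$, so \eqref{e:key} becomes
\begin{equation}\label{e:omega}
\omega_h(x)+\overline{\omega_h(2-x)}=2G_h+2i(x-1)J\qquad(0\le x\le2).
\end{equation}
If $r=t$, then $p_h\rightsquigarrow v$ and
\[
q_h(y)=f_r\bigl(r-h(y-1)\bigr)+e_h(y),\qquad e_h(y)=\xi(s-hy).
\]
If $r=s$, then $q_h\rightsquigarrow v$ and, by \eqref{e:incr},
\[
p_h(y)=g_r\bigl(r+h(y-1)\bigr)+e_h(y),\qquad e_h(y)=(\xi-\sK\xi)(t+hy).
\]
In both cases the first summand tends to $v\one_{(1,2)}$ in the sense of
$\rightsquigarrow$, and
$\|e_h\|_{L^2(0,2)}^2\le4\|\xi\|^2/h\ll|G_h|$ by \eqref{e:est}. Integrate
\eqref{e:omega} against a fixed test function on $(0,2)$ with integral $1$. By
\eqref{e:conv} this gives
\[
|G_h|\ll1+\|e_h\|_{L^2(0,2)}\ll1+|G_h|^{1/2}.
\]
Hence $G_h$ and $e_h$ are bounded.

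Let $G$ be any limit point of $G_h$, and pass to a sequence along which $G_h\to G$
and $e_h$ converges weakly. Along it, $\omega_h$ tends as a distribution to
\[
\omega(x)=v\int_0^xq(y)^*\,dy\quad(r=t),\qquad\text{or}\qquad
\omega(x)=\Bigl(\int_0^xp(y)\,dy\Bigr)v^*\quad(r=s),
\]
for some $q$ or $p$ in $L^2(0,2)$. This limit is continuous on $[0,2]$, vanishes at
$0$, and satisfies \eqref{e:omega} with $G$ in place of $G_h$. At $x=2$ we obtain
$\omega(2)=2(G+iJ)$. The matrix $G+iJ$ is thus Hermitian and of the form $vw^*$ or
$wv^*$, so it is a real multiple of $vv^*$. Comparing imaginary parts shows that the
multiple is $1$. Therefore $G=\Re(vv^*)$.
\end{proof}

Apply the proposition with $v=(\Psi(r,r),i\Phi(r,r))^\top$. The lower left entry of
$\Im(vv^*)=J$ is \eqref{e:one}. With $\Phi=\Phi(r,r)$ and $\Psi=\Psi(r,r)$ we then
have
\[
\Re(vv^*)=\begin{bmatrix}|\Psi|^2&-\Im(\Phi\overline\Psi)\\
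-\Im(\Phi\overline\Psi)&|\Phi|^2\end{bmatrix},
\qquad \Re(vv^*)\,J=JH(r).
\]
By \eqref{e:R}, \eqref{e:Rexp} and (5),
\[
\frac{a_s(z)-a_t(z)}{s-t}\longrightarrow-zJH(r)\,a_r(z),
\]
both when $s\downarrow t=r$ and when $t\uparrow s=r$. This proves (6).

For (7), note that $\det H(r)=(\Re(\Phi\overline\Psi))^2=1$ and that the diagonal
entries of $H(r)$ are nonnegative. If $u$ is symmetric, then $u(0)$ is real and
$\sK$ commutes with complex conjugation, also in \eqref{e:step}. By uniqueness in
\eqref{e:int}, $\Phi$ and $\Psi$ are then real, so $H$ is diagonal. Finally, under
(O3), Lemma~\ref{l:Delta} and Proposition~\ref{p:scale} show that
$\Re(vv^*)=H^{-1}$ is everywhere the derivative of the nondecreasing matrix function
$s\mapsto\Delta(t,s)$. Its entries, and hence those of $H$, are locally integrable.
\hfill$\Box$

\section{Proof of the results in Section \ref{s:22}}\label{s:5}

\subsection{Proof of Theorem \ref{t:2}}

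We use only Section~\ref{s:41} and \eqref{e:wr}, and we drop the subscript $t$. The
right-hand side of \eqref{e:ker} is
\[
k_z(w)=\frac{a(w)^\top J\,\overline{a(z)}}{4\pi(w-\bar z)},
\qquad\text{and}\qquad
\sC k_z(w)=\frac{a(w)^\top J\,a(z)}{4\pi(w-z)}
\]
by \eqref{e:ab}. Let $z\in\C_+$. By \eqref{e:hardy}, both functions belong to
$e^{itw}H^2$; for the second one, note that the numerator vanishes at $w=z$. Hence
$k_z\in\sF(\cV_t)$ by \eqref{e:FV}.

Let $F\in\sF(\cV_t)$. The components of $Fb$ and $(\sC F)b$ lie in $(w+i)H^1$. For a
function $G$ of this class, $\int G(x)(x-\zeta)^{-1}dx$ equals $2\pi iG(\zeta)$ if
$\zeta\in\C_+$ and $0$ if $\zeta\in\C_-$. Since $\bar a=b+\overline{ub}$ on $\R$,
\[
\int\frac{F(x)\overline{a(x)}}{x-z}\,dx
=\int\frac{F(x)b(x)}{x-z}\,dx
+\overline{\int\frac{\sC F(x)\,b(x)}{x-\bar z}\,dx}
=2\pi i\,F(z)b(z).
\]
Therefore, by \eqref{e:wr},
\[
\langle F,k_z\rangle=\frac i2\,F(z)\,b(z)^\top Ja(z)=F(z),
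\]
and $k_z$ is the reproducing kernel at $z\in\C_+$.

For $z\in D\cap\C_-$, the relation $a=Ua^\sharp$ gives
$k_z=\overline{U(z)}\,\sC k_{\bar z}\in\sF(\cV_t)$. So again
\[
\langle F,k_z\rangle=U(z)\,\overline{\langle\sC F,k_{\bar z}\rangle}
=U(z)(\sC F)^\sharp(z)=F(z).
\]
The same relation shows that the continuation $U(\sC k_z)^\sharp$ of $k_z$ to
$D\cap\C_-$ is given by the formula that defines $k_z$. If evaluation at a real
point $x$ is defined on the whole space, it is bounded by the Banach--Steinhaus
theorem, and its kernel is the weak limit of $k_z$ as $z\to x$ non-tangentially. So
the formula persists at real points. Finally, Plancherel's theorem gives
$2\pi k_z=\sF\overline{Y_z^t}$, whence
$j(t;z,w)=\langle k_z,k_w\rangle=\frac1{2\pi}\langle Y_w^t,Y_z^t\rangle$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{t:3}}

By \eqref{e:ker}, for $z\in\C_+$,
\begin{equation}\label{e:diag}
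|\tilde A-i\tilde B|^2-|\tilde A+i\tilde B|^2=4\pi\,\Im(z)\,j(t;z,z)\ge0 .
\end{equation}
A zero of $\tilde E$ in $\C_+$ would thus be a zero of $a_t$, contradicting
\eqref{e:wr}. So $\theta_t$ is holomorphic with $|\theta_t|\le1$. On $\R$,
\eqref{e:ab} gives $\tilde A+i\tilde B=u\overline{\tilde E}$, so $\theta_t$ is inner.
Now \eqref{e:ker} can be written as
\[
j(t;z,w)=\overline{\tilde E(t,z)}\,\tilde E(t,w)\,
\frac{1-\overline{\theta_t(z)}\theta_t(w)}{2\pi i(\bar z-w)} .
\]
The last factor is the kernel of $\mathcal K(\theta_t)$, and a reproducing kernel
determines its Hilbert space. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:4}}

Let $t<t_0$, and put $A=M\tilde A$, $B=M\tilde B$ and $E_t=A-iB$. The functions $A$
and $B$ are holomorphic in $\C_+$ and converge to their boundary values in
$L^1_{\rm loc}$, by \eqref{e:hardy}. These boundary values are real, by
\eqref{e:ab}. The reflection principle shows that $A$ and $B$ are real entire
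functions, and so $E_t^\sharp=\theta_tE_t$. Since $\cV_t\ne\{0\}$, \eqref{e:diag}
gives $|\theta_t|<1$ at some point of $\C_+$, and hence at every point. As $E_t$ has
no zeros in $\C_+$, it lies in $\overline{\mathbb{HB}}$. The kernel of
$\mathcal H(E_t)$ is
\[
\frac{\overline{A(t,z)}B(t,w)-A(t,w)\overline{B(t,z)}}{\pi(w-\bar z)}
=\overline{M(z)}M(w)\,j(t;z,w)
\]
by \cite[Theorem~19]{dB} and \eqref{e:ker}. Thus $\mathcal H(E_t)=M\,\sF(\cV_t)$
isometrically, and these spaces form a decreasing chain.

After multiplication by $M$, \eqref{e:R} is an identity between entire functions.
The proof of Theorem~\ref{t:1}\,(6) therefore gives \eqref{e:can} for all $z\in\C$
and all $t<t_0$. The Hamiltonian is locally integrable by (7). The solution is
locally absolutely continuous in $t$, being everywhere differentiable with a locally
integrable derivative \cite[Theorem~7.21]{Ru}.

It remains to let $t\to t_0$. The intersection $\bigcap_{t<t_0}\cV_t$ is zero. This
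is clear if $t_0=\infty$; otherwise the intersection is $\cV_{t_0}$ and (O8) applies.
Hence the orthogonal projections of $\mathcal H(E_{t_1})$ onto $\mathcal H(E_t)$ tend
strongly to zero. They map kernels to kernels, so the kernels tend to zero too.
\hfill$\Box$

\section{Proof of the results in Section \ref{s:23}}\label{s:6}

\subsection{Proof of Theorem \ref{t:5}}

If $f\in L^2(-\infty,0)$, then $\theta\,\overline{\sF f}\in H^2$, so $\sK[0]=0$. Also
$\hat\rho_0\in H^2$, because it is the $L^2$-limit of
$(\theta(z)-u(0))/(\varepsilon-iz)$ as $\varepsilon\to0+$. Hence $\sK f_0$ vanishes
on $(-\infty,0)$, and \eqref{e:X} gives $f_0=c\one_{(-\infty,0)}$. Thus $b_0=\bar c$,
and $a_0=c+\theta\bar c$ by \eqref{e:ab}. These are the stated formulas. They give
$\tilde E(0,\cdot)=1$ and $\theta_0=\theta$, so Theorem~\ref{t:3} yields
$\sF(\cV_0)=\mathcal K(\theta)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:6}}

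The function $E^\sharp/E$ is inner, nonconstant and holomorphic near $\R$. So (U1)
and (U2) hold, and $\cV_0\ne\{0\}$ by Theorem~\ref{t:5}. This gives (O5) and, together
with (O8), $t_0>0$. Apply Theorem~\ref{t:4} with $M=E$ and $t_1=0$, noting that
$E_0=E\,\tilde E(0,\cdot)=E$. \hfill$\Box$

\end{document}
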